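# On good edge-labelings of planar graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A labeling of the edges of a graph by real numbers is *good* if every ordered pair of vertices is joined by at most one path with non-decreasing labels. Araújo, Cohen, Giroire, and Havet [Discrete Appl. Math. 2012] proved that planar graphs of girth at least six have such a labeling, and asked whether girth five is enough. We prove that it is, and that the labeling can be found in polynomial time. The girth bound is best possible. We extend the existence result to graphs embedded in a surface of Euler genus $g$ with no non-contractible cycle shorter than $C\log(g+2)$, where $C$ is an absolute constant.

We also determine for which $\Delta$ the graphs of maximum degree $\Delta$ that have a good labeling have one with a bounded number of labels. De Andrade, Araújo, Morelle, Sau, and Silva [arXiv 2024] expected $\Delta$ labels to suffice. We show that a bound exists if and only if $\Delta\le 3$: already for planar graphs of maximum degree four, linearly many labels may be needed.

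**Keywords:** good edge-labelings, planar graphs, girth, graphs on surfaces, temporal paths.

## 1 Introduction

Let $G$ be a graph and let $\lambda:E(G)\to\mathbb R$. A path is *increasing* if its labels never decrease from its first edge to its last. We call $\lambda$ a *good edge-labeling*, or *gel*, if for all vertices $x,y$ there is at most one increasing path from $x$ to $y$. A graph is *good* if it has a gel, *$c$-good* if it has a gel with at most $c$ distinct labels, and *bad* if it has no gel.

Good edge-labelings come from the work of Bermond, Cosnard, and Pérennes [5] on wavelength assignment in optical networks. The graphs $K_3$ and $K_{2,3}$ are bad. Araújo, Cohen, Giroire, and Havet [4] showed that recognizing good graphs is NP-complete. They also found several classes of good graphs, among them the planar graphs of girth at least six, and asked whether six can be replaced by five. The question was restated by Mehrabian, Mitsche, and Prałat [10]. Large girth alone does not make a graph good, as Mehrabian [9] showed.

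The positive results of [4] rest on matching cuts, which a minimal bad graph cannot have. This method stops at girth six: some planar graphs of girth five have no matching cut, and Bonsma [7] proved that deciding whether one exists is NP-complete in this class. Bode, Farzad, and Theis [6] went beyond matching cuts and proved that a minimal bad graph of girth at least five has average degree at least $3$. However, the average degree of a planar graph of girth five can be arbitrarily close to $10/3$.

More recently, de Andrade, Araújo, Morelle, Sau, and Silva [3] studied the parameterized complexity of the problem and introduced the number of labels as a parameter. They asked whether the number of labels needed by a good graph is bounded in terms of its treewidth [3, Question 1] or of its maximum degree $\Delta$ [3, Question 2]. For the second question, they expected that $\Delta$ labels are always enough.

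**Our contribution and overview of techniques.** Our main result answers the question of Araújo et al.: *every planar graph of girth at least five is good*, and a gel can be computed in polynomial time (cf. Theorem 3.1). The graph $K_{2,3}$ shows that five cannot be lowered.

We prove a stronger statement by induction (cf. Theorem 3.2). Given any set of vertices on one face, pairwise at distance at least three, we find a gel in which every path between two of them has an internal local maximum. A subgraph labeled in this way can be attached, through these vertices, to any good graph. Strengthening the induction by a condition on one face follows Thomassen's approach to list coloring [13]. Conditions on the internal extrema of paths already appear in the "decent" labelings of [6].

The induction starts from the prescribed vertices and one of their neighbors, and repeatedly absorbs any vertex with two absorbed neighbors. If this process stops early, the instance splits into two smaller ones. If it always absorbs the whole graph, we show that the instance can be cut along paths of at most three vertices. Each part then carries a single constraint, of the original kind with the order of the labels reversed.

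Combining the stronger statement with a separator theorem, we show that graphs of girth at least five are good whenever they are embedded in a surface with edge-width at least logarithmic in the genus (cf. Theorem 4.1). The edge-width bound is tight up to a factor $O(\log\log g)$.

Finally, we construct good planar graphs with $2n$ vertices, maximum degree four, and pathwidth at most three that need $n-2$ labels (cf. Theorem 5.1). Thus both questions of [3] have a negative answer. Degree four is the exact threshold, since good subcubic graphs need only a bounded number of labels (cf. Theorem 5.2).

**Further research.** Our proof for planar graphs gives no control on the number of labels, and our result for surfaces requires large edge-width. We leave the following questions open.

**Question 1.** Is there a constant $c$ such that all planar graphs of girth at least five are $c$-good?

**Question 2.** Does each surface embed only finitely many minimal bad graphs of girth at least five?

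**Relation to temporal graphs.** When labels are read as times, increasing paths are temporal paths. Our main theorem then says that the edges of any planar graph of girth at least five can be scheduled, once each, so that no vertex receives the same information along two different routes.

**Organization.** Section 2 contains the notation and two lemmas for combining labelings. Planar graphs are treated in Section 3, other surfaces in Section 4, and the number of labels in Section 5.

## 2 Definitions and preliminary results

**Graphs.** Graphs are finite and simple, and forests have infinite girth. We write $N(v)$ for the set of neighbors of $v$, and $N[v]=N(v)\cup\{v\}$. For a vertex set $S$, we write $N(S)$ for the set of vertices outside $S$ with a neighbor in $S$, and $G\setminus S$ for the graph obtained by deleting $S$. Plane graphs are drawn on the sphere. We refer to [11] for standard facts about embeddings. In particular, a vertex that occurs twice on a facial walk of a connected plane graph is a cut-vertex.

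**Convex sets.** A set $A\subseteq V(G)$ is *convex* if every vertex outside $A$ has at most one neighbor in $A$. The *hull* of a set $X$ is obtained from $X$ by repeatedly adding a vertex that has at least two neighbors in the current set. It is the smallest convex set containing $X$. This is the usual $P_3$-convexity.

**Peaks and valleys.** Suppose that adjacent edges have distinct labels. An edge of a cycle is a *local maximum* (resp. *local minimum*) if its label is larger (resp. smaller) than those of both adjacent edges of the cycle. Every cycle has as many local maxima as local minima.

**Observation 2.1** ([4, 6]). *Every good graph has an injective gel. A labeling in which adjacent edges have distinct labels is good if and only if every cycle has at least two local minima.*

Until the end of Section 4, all labelings are injective. Only the relative order of the labels matters.

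A *peak* (resp. *valley*) of a path is an edge, neither the first nor the last, whose label is larger (resp. smaller) than those of both adjacent edges of the path. A path has no valley exactly when its labels first increase and then decrease, where either phase may be absent.

A vertex set is *peak-separated* (resp. *valley-separated*) by a labeling if every path between two distinct vertices of the set has a peak (resp. valley). Replacing $\lambda$ by $-\lambda$ preserves goodness and exchanges these two notions.

Our first lemma places one labeling entirely below another.

**Lemma 2.2.** *Let $G$ be the union of edge-disjoint graphs $G_1$ and $G_2$ with gels $\lambda_1$ and $\lambda_2$. Suppose that $V(G_1)\cap V(G_2)$ is peak-separated by $\lambda_1$. Then $G$ has a gel $\lambda$ such that every subset of $V(G_2)$ peak-separated by $\lambda_2$ is peak-separated by $\lambda$. The same holds with valleys in place of peaks.*

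*Proof.* Shift $\lambda_1$ so that all its labels are below those of $\lambda_2$, and let $\lambda$ be the union of the two labelings. Consider a cycle with edges in both graphs. A maximal subpath in $G_1$ has distinct ends in $V(G_1)\cap V(G_2)$, so it has a peak. The largest edge of the cycle lies in $G_2$ and is a second local maximum. Hence $\lambda$ is good.

If a path with both ends in $V(G_2)$ uses an edge of $G_1$, then a maximal subpath in $G_1$ containing this edge again has a peak. This proves the assertion about peak-separated sets. For valleys, negate all labels. ∎

Araújo et al. [4] proved that gels can be glued along a vertex or an edge. We need to know that this also preserves valley-separation.

**Lemma 2.3.** *Let $J=J_1\cup J_2$, where $K=J_1\cap J_2$ is a complete graph on one or two vertices. Let $\lambda$ be a labeling of $J$ whose restrictions to $J_1$ and $J_2$ are good. Then $\lambda$ is good. Moreover, a set $\Gamma\subseteq V(J)$ is valley-separated in $J$ provided that*

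1. *$\Gamma\cap V(J_i)$ is valley-separated in $J_i$ for $i=1,2$, and*
2. *$\Gamma$ is contained in $V(J_1)$, or is contained in $V(J_2)$, or meets $V(K)$.*

*Proof.* If $K$ is a single vertex, then every cycle lies in one $J_i$. So does every path between two vertices of $\Gamma$ with no internal vertex in $\Gamma$, by condition 2. The lemma follows in this case, so assume that $K$ is an edge $cv$.

Let $Q\ne cv$ be a $(c,v)$-path. It lies in one $J_i$, so the cycle $Q+cv$ has two local minima, which are non-adjacent. If $Q$ has no valley, the only candidates are $cv$ and the end edges of $Q$. Together with the symmetric argument, this gives:

$(*)$ If $Q$ has no valley, both its end edges are local minima of $Q+cv$. If $Q$ has no peak, both are local maxima.

A cycle contained in neither $J_1$ nor $J_2$ is the union of two such paths $Q_1,Q_2$. Suppose that it has only one local minimum, and hence only one local maximum. One of the paths, say $Q_1$, has no valley. By $(*)$, its end edges are below $cv$, and it starts with an ascent and ends with a descent. Thus $Q_1$ has a peak, so $Q_2$ has none. By $(*)$, the end edges of $Q_2$ are above $cv$. Both end edges of $Q_1$ are therefore local minima of $Q_1\cup Q_2$, a contradiction. So $\lambda$ is good.

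Suppose now that $\Gamma$ is not valley-separated. Let $P$ be a shortest valley-free path between two distinct vertices of $\Gamma$. No internal vertex of $P$ is in $\Gamma$.

Assume that $P$ contains a $(c,v)$-path $Q\neq cv$. By $(*)$, the path $P$ increases up to the first edge of $Q$ and decreases from the last edge of $Q$, and both these edges are below $cv$. Replacing $Q$ by $cv$ gives a shorter valley-free path, which is impossible.

By condition 1, $P$ lies in neither $J_1$ nor $J_2$. By the previous paragraph, it meets $K$ in a subpath. So one end of $P$ is in $V(J_1)\setminus V(K)$ and the other is in $V(J_2)\setminus V(K)$. By condition 2, we may assume that $v\in\Gamma$. Then $P$ avoids $v$ and passes through $c$. One of the two parts of $P$, read towards $c$, is increasing. Appending $cv$ to it gives a valley-free path inside one $J_i$ between two vertices of $\Gamma$. This contradicts condition 1. ∎

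Since $J_1$ and $J_2$ share at most one edge, any two orderings of $E(J_1)$ and $E(J_2)$ have a common extension. Thus Lemma 2.3 can be applied to independently chosen gels of $J_1$ and $J_2$.

## 3 Planar graphs of girth at least five are good

This section is devoted to our main result.

**Theorem 3.1.** *Every planar graph of girth at least five has a gel, and one can be computed in polynomial time.*

A *patch* is a pair $(H,T)$ with $T\subseteq V(H)$ such that adding to $H$ a new vertex with neighborhood $T$ gives a planar graph of girth at least five. In particular, $(H,T)$ is a patch if the following hold:

- $H$ has girth at least five;
- the vertices of $T$ are pairwise at distance at least three in $H$;
- $H$ can be drawn in a closed disc with $T$ on the boundary.

**Theorem 3.2.** *For every patch $(H,T)$, the graph $H$ has a gel in which $T$ is peak-separated. Such a gel can be computed in polynomial time.*

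Theorem 3.1 is the case $T=\emptyset$. We first deal with the configuration in which the induction cannot proceed directly by Lemma 2.2.

### 3.1 Labeling tight pairs

Let $G$ be a plane graph of girth at least five and let $u\in V(G)$. We use the notation
$$T=N(u),\qquad J=G\setminus N[u],\qquad \Gamma_t=N(t)\setminus\{u\}\ \ (t\in T),\qquad \Gamma=\bigcup_{t\in T}\Gamma_t .$$
By the girth condition, the sets $\Gamma_t$ are pairwise disjoint subsets of $V(J)$.

A *$u$-face* is a face incident with $u$. For a $u$-face $f$, let $V_f$ be the set of vertices of $J$ incident with $f$. A vertex is *exposed* if it belongs to some $V_f$.

A set $Y\subseteq V(J)$ is *closed* if every vertex $v\in V(J)\setminus Y$ has at most one neighbor in $Y$, and has none when $v$ is exposed or $v\in\Gamma$. The pair $(G,u)$ is *tight* if

- **(T1)** $T\neq\emptyset$, every $\Gamma_t$ is non-empty, and $J$ is connected; and
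- **(T2)** for every $u$-face $f$, the only closed set containing $V_f$ is $V(J)$.

Under (T1), the graph $G\setminus u$ is connected, so there are exactly $|T|$ distinct $u$-faces. Each $V_f$ is non-empty, since the walk around $f$ goes from $u$ to some $t\in T$ and then into $\Gamma_t$.

**Lemma 3.3.** *Suppose that the existence assertion of Theorem 3.2 holds for all patches with at most $m$ edges. If $(G,u)$ is tight and $|E(J)|\le m$, then $J$ has a gel in which every set $\Gamma_t$ is valley-separated.*

*Proof.* We use induction on $|V(G)|$. If $T=\{t\}$, then $(J,\Gamma_t)$ is a patch, as witnessed by $G\setminus u$. We apply the hypothesis and negate the labels.

Assume that $|T|\ge2$ and fix a $u$-face $f$. We choose a simple closed curve $\gamma$ that meets $J$ in a path $K$ with at most three vertices. The first possibility is the following.

- **(a)** Some $c\in V_f$ is incident with another $u$-face $f'$. Let $\gamma$ go from $u$ to $c$ through $f$ and return through $f'$. Here $K=c$.

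If (a) does not occur, then $V_f\ne V(J)$, so $V_f$ is not closed by (T2). Thus some $v\in V(J)\setminus V_f$ has a neighbor $c\in V_f$ and satisfies one of the following.

- **(b)** The vertex $v$ is incident with a $u$-face $f'$, necessarily different from $f$. Let $\gamma$ go from $u$ to $c$ through $f$, follow the edge $cv$, and return through $f'$. Here $K=cv$.
- **(c)** The vertex $v$ is not exposed and belongs to some $\Gamma_t$. Let $\gamma$ go from $u$ to $c$ through $f$ and return along the path $cvtu$. Here $K=cv$.
- **(d)** The vertex $v$ has a second neighbor $c'\in V_f$. Let $\gamma$ follow the path $cvc'$ and return to $c$ through $f$. Here $K=cvc'$.

Let $D_1,D_2$ be the open discs bounded by $\gamma$. Let $G_i$ be the subgraph of $G$ drawn in the closure of $D_i$, and let $J_i=J\cap G_i$. Then $J_1\cup J_2=J$ and $J_1\cap J_2=K$. In cases (a)–(c), both $G_1$ and $G_2$ contain $u$. In case (d), we choose the indices so that $u\in D_1$, and then $T\subseteq D_1$.

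**Claim 3.4.** *Each of $D_1$ and $D_2$ contains a vertex of $G$.*

*Proof.* In cases (a) and (b), the curve passes through $u$ between two different faces. So $u$ has an edge on each side, and each disc contains a vertex of $T$.

In case (c), consider the edges immediately before and after $tu$ in the rotation at $t$. They lie on $u$-faces, so neither is $tv$. Hence they leave $t$ on different sides of $\gamma$. Neither ends at $c$, since $G$ has no triangle, so their other ends lie in $D_1$ and $D_2$.

In case (d), we have $u\in D_1$. If $D_2$ contained no vertex, it would contain no edge either, because $cc'\notin E(G)$. It would then be part of $f$, contrary to $v\notin V_f$. ◁

**Claim 3.5.** *If $u\in V(G_i)$, then $(G_i,u)$ is tight.*

*Proof.* We may assume that $i=1$. The neighborhood of $u$ in $G_1$ is $T\cap V(G_1)$, which is non-empty in every case, and deleting $N[u]$ from $G_1$ leaves $J_1$. A vertex of $T\cap D_1$ keeps all its neighbors, and in case (c) the vertex $t$ keeps the neighbor $v$. The graph $J_1$ is connected because $J$ and $K$ are. This proves (T1).

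Let $F$ be the union of $D_2$ and the one or two faces of $G$ crossed by $\gamma$. Then $F$ is a $u$-face of $G_1$, and every other face of $G_1$ is a face of $G$. As $\gamma$ crosses only $u$-faces, we obtain two facts:

- every vertex of $K$ is incident with $F$, and so is exposed in $G_1$;
- a vertex of $V(J_1)\setminus V(K)$ has the same neighbors in $G_1$ as in $G$, and is exposed in $G_1$ if and only if it is exposed in $G$.

Let $Y$ be a closed set of $(G_1,u)$ containing all vertices of $J_1$ on some $u$-face $h$ of $G_1$. Since $K$ is connected and its vertices are exposed, $Y$ contains either all of $V(K)$ or none of it.

Suppose that it contains none. Then $h\ne F$, so $h$ is a $u$-face of $G$ and $V_h\subseteq Y$. No vertex of $J_2$ has a neighbor in $Y$, so $Y$ is closed in $(G,u)$. This contradicts (T2).

Hence $V(K)\subseteq Y$. By the second fact, $Y\cup V(J_2)$ is closed in $(G,u)$. It contains $V_h$ if $h\neq F$, and it contains $V_f$ if $h=F$. By (T2) it equals $V(J)$, and so $Y=V(J_1)$. ◁

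In cases (a)–(c), the two claims let us apply induction to both $(G_1,u)$ and $(G_2,u)$. We combine the resulting gels by Lemma 2.3, and check its conditions for each $t'\in T$. If $t'\in D_i$, then $\Gamma_{t'}$ is contained in $V(J_i)$ and is valley-separated there. It has at most one vertex in $J_{3-i}$, since $G$ has no triangle. The only other possibility is $t'=t$ in case (c). Then $\Gamma_t$ contains $v\in V(K)$, and both sets $\Gamma_t\cap V(J_i)$ are valley-separated by induction.

In case (d), we apply induction to $(G_1,u)$. This gives a gel of $J_1$ in which every $\Gamma_t$ is valley-separated. Let $J_2'$ be obtained from $J_2$ by deleting the two edges of $K$. It is drawn in a closed disc with $V(K)$ on the boundary. A path of length at most two in $J'_2$ between two vertices of $K$ would create a cycle of length at most four in $G$. Thus $(J_2',V(K))$ is a patch with at most $m$ edges, and so $J_2'$ has a gel in which $V(K)$ is valley-separated. The valley version of Lemma 2.2, applied to $J_2'$ and $J_1$, completes the proof. ∎

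### 3.2 Labeling arbitrary patches

We prove the existence assertion of Theorem 3.2 by induction on $|E(H)|$. We may assume that $H$ has an edge and no isolated vertex. We may also assume that $T\neq\emptyset$, since otherwise we can put any one vertex into $T$.

Let $G$ be a plane graph obtained from $H$ by adding a vertex $u$ with neighborhood $T$, and use the notation of Section 3.1. Every $\Gamma_t$ is non-empty. Call $x\in\Gamma_t$ a *seed* if $tx$ and $tu$ are consecutive in the rotation at $t$. Every $u$-face is incident with a seed. For a seed $x$, let $A_x$ be the hull of $N[u]\cup\{x\}$ in $G$.

**Case 1: $A_x\ne V(G)$ for some seed $x\in\Gamma_t$.** Let $S$ be the vertex set of a component of $G\setminus A_x$, and let $Z=N(S)$. Then $Z\subseteq A_x\setminus\{u\}$. Let $H_1$ be the graph on $S\cup Z$ formed by the edges with an end in $S$, and let $H_2=H\setminus S$.

**Claim 3.6.** *The pair $(H_1,Z)$ is a patch.*

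*Proof.* The set $Z$ is independent in $H_1$. Every vertex of $S$ has at most one neighbor in $Z$, because $A_x$ is convex. So the vertices of $Z$ are pairwise at distance at least three in $H_1$.

Since $x$ is a seed, we can draw a new edge $ux$ alongside the path $utx$ without crossing $G$. Let $B=G[A_x]+ux$. In $B$, every vertex of $T\cup\{x\}$ is adjacent to $u$, and every vertex added during the construction of the hull has two earlier neighbors. It follows that $B$ is connected, and that $B\setminus w$ is connected for every $w\neq u$.

As $G[S]$ is connected, $S$ and the interiors of the edges of $H_1$ lie in a single face of $B$. No vertex of $Z$ is a cut-vertex of $B$, so each occurs exactly once on the walk around this face. Cutting the sphere along $B$ therefore gives a drawing of $H_1$ in a closed disc with $Z$ on the boundary. ◁

The pair $(H_2,T)$ is also a patch. The graphs $H_1$ and $H_2$ partition $E(H)$, and both have an edge, since $H$ has no isolated vertex and $tx\in E(H_2)$. We apply induction to both patches and combine the gels by Lemma 2.2.

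**Case 2: $A_x=V(G)$ for every seed $x$.** Let $Y\subseteq V(J)$ be either a closed set or the vertex set of a component of $J$. Every vertex of $J$ has at most one neighbor in $T$, so $N[u]\cup Y$ is convex in $G$. If $Y$ contains a seed, it follows that $Y=V(J)$. Hence $J$ is connected and (T2) holds, so $(G,u)$ is tight.

Since $|E(J)|<|E(H)|$, Lemma 3.3 gives a gel of $J$ in which every $\Gamma_t$ is valley-separated. The remaining edges of $H$ form vertex-disjoint stars centered at the vertices of $T$. We give them distinct labels below all labels of $J$.

Consider a cycle of $H$ that meets $T$. At each of its vertices in $T$, the lower of the two incident edges is a local minimum. If the cycle has only one such vertex $t$, then deleting $t$ leaves a path of $J$ between two vertices of $\Gamma_t$, and a valley of this path is a second local minimum. So the labeling is good.

Finally, a path between two vertices of $T$ starts and ends with star edges and contains an edge of $J$. Its largest edge is thus a peak. This completes the induction.

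### 3.3 Complexity

Embeddings, hulls, and the curves of Lemma 3.3 can be found in polynomial time, and labelings can be stored as orderings of the edges. It remains to bound the size of the recursion. In Case 1, the edges of $H$ are partitioned between two smaller patches.

In Case 2, we follow the induction of Lemma 3.3. For a tight pair, let $\mu$ be $|T|$ plus the number of non-exposed vertices of $\Gamma$. Each $\Gamma_t$ contains an exposed vertex, so $1\le\mu\le|\Gamma|$. In steps (a)–(c), the values for the two new pairs sum to at most $\mu$. Indeed, a vertex of $T$ is duplicated only in (c), and then $v$ becomes exposed on both sides. Step (d) does not increase $\mu$. Hence there are at most $|\Gamma|-1$ steps of types (a)–(c).

Each of these steps duplicates at most one edge of $J$. Each step of type (d) duplicates no edge and passes at least one edge to a patch. The patches produced therefore have at most
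$$|E(J)|+|\Gamma|-1=|E(H)|-1$$
edges in total, and they are found in $O(|E(H)|)$ steps.

So the recursion has depth at most $|E(H)|$, and the patches at each depth have at most $|E(H)|$ edges in total. This proves Theorems 3.2 and 3.1. ∎

## 4 Locally planar graphs of girth at least five are good

The *edge-width* of an embedded graph is the minimum length of a non-contractible cycle. It is infinite if there is no such cycle. The following theorem is modeled on the coloring results of Postle and Thomas [12] for graphs of logarithmic edge-width.

**Theorem 4.1.** *There is a constant $C$ such that every graph of girth at least five, embedded in a surface of Euler genus $g$ with edge-width at least $C\log(g+2)$, is good.*

We use three known facts.

- **(F1)** There is a constant $\kappa\geq 1$ such that, for every $r\ge 1$, every $n$-vertex graph of Euler genus at most $g$ has a set of at most $\kappa\sqrt{gn+n^2/r}$ vertices whose deletion leaves components with at most $r$ vertices each [1, 8].
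- **(F2)** An $n$-vertex graph cellularly embedded in a surface of Euler genus $g$ has a spanning subgraph with $n-1+g$ edges whose complement in the surface is a disc [8].
- **(F3)** An $n$-vertex graph of average degree at least $d>2$ has a cycle of length at most $2\log_{d-1}n+2$ [2].

*Proof of Theorem 4.1.* Put $r=\lceil288\kappa^2\rceil$, and let $C$ be sufficiently large in terms of $r$. Suppose that there is a counterexample, and let $G$ be a minimal bad subgraph of it. Then $G$ is connected and has edge-width greater than $2r$. Let $n=|V(G)|$.

We may assume that the embedding is cellular. Indeed, replacing the faces by discs bounded by their facial walks does not increase the genus, and a cycle that bounded a disc still does. By Theorem 3.1, we have $g\ge1$.

**Claim 4.2.** *We have $n\le rg$.*

*Proof.* Suppose that $n>rg$. By (F1), there is a set $X$ with $|X|\le n/12$ such that every component of $G\setminus X$ has at most $r$ vertices. Let $A$ be the hull of $X$. The construction of the hull and Euler's formula give
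$$2(|A|-|X|)\le |E(G[A])|\le\tfrac53(|A|+g).$$
Hence $|A|\le6|X|+5g<n$.

Let $S$ be the vertex set of a component of $G\setminus A$, let $Z=N(S)$, and let $H$ be the graph on $S\cup Z$ formed by the edges with an end in $S$. Each vertex of $S$ has at most one neighbor in $Z$, so $|V(H)|\le2r$. Thus $H$ is connected and all its cycles are contractible, which implies that it lies in an open disc of the surface.

Identify this disc with the plane, and let $O$ be the unbounded face of $H$. Let $Z_0$ be the set of vertices of $Z$ incident with $O$. Let $S^+$ consist of $S$, of $Z\setminus Z_0$, and of all vertices of $G$ in bounded faces of $H$. Let $H^+$ be formed by the edges of $G$ with an end in $S^+$. It has vertex set $S^+\cup Z_0$ and is drawn in the plane without entering $O$.

We show that every $y\in S^+$ has at most one neighbor in $Z_0$. This is already known for $y\in S$. Suppose that $y\in S^+\setminus S$ has two neighbors $z,z'\in Z_0$. Close the path $zyz'$ by an arc through $O$. The resulting simple closed curve meets $H$ only in vertices of $Z$. Since $G[S]$ is connected, $S$ and the interiors of all edges of $H$ lie on one side of the curve. The other side is then contained in $O$. So $y$ lies in the closure of $O$, contrary to the definition of $S^+$.

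It follows that $(H^+,Z_0)$ is a patch. The graph $G\setminus S^+$ is good by the minimality of $G$. By Theorem 3.2 and Lemma 2.2, $G$ is good, a contradiction. ◁

Let $R$ be the spanning subgraph given by (F2). No cycle of $R$ separates the surface, so every cycle of $R$ is non-contractible. If $g=1$, then $R$ has a cycle, of length at most $n\le r$. If $g\ge2$, then $R$ has average degree
$$2+\frac{2(g-1)}{n}\ge 2+\frac1r,$$
and (F3) gives a cycle of length $O(r\log(rg))$. For large enough $C$, both conclusions contradict the assumption on the edge-width. ∎

The edge-width bound cannot be replaced by $o(\log g/\log\log g)$. The usual deletion argument for random graphs gives $n$-vertex graphs with more than $\frac12 n\log_2n$ edges and girth $\Omega(\log n/\log\log n)$. These graphs are bad by [10, Theorem 1], and they embed in a surface of Euler genus $n^2$.

## 5 The number of labels in graphs of bounded degree

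We now show that the number of labels needed by good graphs of maximum degree at most $\Delta$ is bounded exactly when $\Delta\le3$. In this section, labelings need not be injective.

### 5.1 Maximum degree four

For $n\ge5$, let $L_n$ consist of two paths $a_1\dots a_n$ and $b_1\dots b_n$ together with the two matchings
$$M^+=\{a_ib_i:1\le i\le n\},\qquad M^-=\{a_ib_{i+3}:1\le i\le n-3\}.$$

**Theorem 5.1.** *The graph $L_n$ is planar, has maximum degree at most four and pathwidth at most three, and is good. Every gel of $L_n$ uses at least $n-2$ distinct labels.*

*Proof.* Draw the two paths lengthwise on a cylinder, with $M^+$ in one of the two strips between them and $M^-$ in the other. This shows that $L_n$ is planar. The degree bound is immediate. If we place $b_i$ at position $2i$ and $a_i$ at position $2i+3$, then adjacent vertices are at most three positions apart. So the bandwidth, and hence the pathwidth, is at most three.

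**Claim 5.2a.** *The graph $L_n$ is good.*

*Proof.* Give $a_ia_{i+1}$ the label $-i$ and $b_ib_{i+1}$ the label $i$. Give the edges of $M^+$ the label $n$, and those of $M^-$ the label $-n$. Adjacent edges have distinct labels.

Every cycle uses a positive even number of edges of $M^+\cup M^-$. If it uses two edges of the same matching, it has two local maxima or two local minima. Otherwise, it uses exactly one edge $a_ib_{i+3}$ and one edge $a_jb_j$. If it had only one local minimum, then its subpaths from $a_i$ to $a_j$ and from $b_{i+3}$ to $b_j$ would both be increasing. The first requires $j\le i+1$, and the second requires $j\ge i+2$. So the labeling is good by Observation 2.1. ◁

**Claim 5.2b.** *Every gel $\lambda$ of $L_n$ uses at least $n-2$ labels.*

*Proof.* A path with two edges is increasing in at least one direction. Hence, of the two paths between opposite vertices of a $4$-cycle, one is strictly increasing and the other is strictly decreasing. This has two consequences. First, the labels on a $4$-cycle alternate strictly between high and low. Second, a three-edge path between opposite vertices of a $4$-cycle is increasing in neither direction. Its middle label is therefore strictly above both others or strictly below both others.

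Write
$$\alpha_i=\lambda(a_ia_{i+1}),\qquad \beta_i=\lambda(b_ib_{i+1}),\qquad \rho_i=\lambda(a_ib_i).$$
Call the $4$-cycle $Q_i=a_ia_{i+1}b_{i+1}b_i$ *high* if $\rho_i$ and $\rho_{i+1}$ are larger than $\alpha_i$ and $\beta_i$, and *low* if they are smaller.

Let $2\le i\le n-3$. The vertices $a_i$ and $b_{i+2}$ are opposite on the $4$-cycle $a_ia_{i-1}b_{i+2}b_{i+3}$. The path $a_ia_{i+1}b_{i+1}b_{i+2}$ has labels $\alpha_i,\rho_{i+1},\beta_{i+1}$, so $Q_i$ and $Q_{i+1}$ are both high or both low. After negating $\lambda$ if necessary, all of $Q_2,\dots,Q_{n-2}$ are high.

The path $a_ia_{i+1}a_{i+2}b_{i+2}$ has labels $\alpha_i,\alpha_{i+1},\rho_{i+2}$. Since $\alpha_{i+1}<\rho_{i+2}$, we get $\alpha_i>\alpha_{i+1}$. Thus
$$\rho_2>\alpha_2>\alpha_3>\dots>\alpha_{n-2},$$
which gives $n-2$ distinct labels. ◁

The two claims prove the theorem. ∎

### 5.2 Maximum degree three

We use the matching-cut lemma of Araújo et al. [4], in the form stated in [3]: if the edges between $S$ and $V(G)\setminus S$ form a matching, and both $G[S]$ and $G\setminus S$ are $c$-good, then $G$ is $(c+1)$-good.

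**Theorem 5.2.** *There is a constant $c$ such that every good graph of maximum degree at most three is $c$-good.*

*Proof.* Let $G$ be such a graph, and call a cycle *short* if it has length at most eight. Consider the hull of a short cycle in any subgraph of $G$. At most eight edges leave the vertex set of the cycle, and each added vertex decreases the number of leaving edges. So the hull has at most $16$ vertices, all within distance eight of the cycle. Each of its vertices has at least two neighbors in the hull. Together with convexity, this shows that the edges leaving the hull form a matching.

Each short cycle is within distance $18$ of a bounded number of others. We can therefore color the short cycles with $q$ colors, for an absolute constant $q$, so that distinct cycles of the same color are at distance at least $19$.

Let $G_0=G$. For $i=1,\dots,q$, let $S_i$ be the union of the hulls, in $G_{i-1}$, of the short cycles of color $i$ contained in $G_{i-1}$. Put $G_i=G_{i-1}\setminus S_i$. These hulls are pairwise at distance at least three, so the edges leaving $S_i$ in $G_{i-1}$ form a matching. Every component of $G[S_i]$ is good and has at most $24$ edges, so $G[S_i]$ is $24$-good.

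The graph $G_q$ has girth at least nine. By Vizing's theorem, it has a proper edge-coloring with colors $1,2,3,4$. In this labeling, increasing paths have at most four edges, so two of them with the same ends would create a short cycle. Hence $G_q$ is $4$-good. Applying the matching-cut lemma $q$ times shows that $G$ is $(24+q)$-good. ∎
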